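\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\st}[1]{\par\medskip\noindent\textbf{#1}}
\title{THE SECOND GAP OF THE FIRST STABILITY EIGENVALUE FOR IMMERSED MINIMAL HYPERSURFACES IN A SPHERE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the second gap problem for Simons' eigenvalue estimate for immersed hypersurfaces of every dimension $n\ge3$. The embedded case is due to Cui--Wang and Dimler. Let $M^n$ be a closed minimal hypersurface immersed in $\Sp^{n+1}$, and let $\lambda_1$ be the first eigenvalue of its stability operator. We prove that there is $\delta(n)>0$ such that if $\lambda_1\ge-2n-\delta(n)$, then $M$ is a great sphere, a covering of a Clifford hypersurface, or one of the rotational hypersurfaces of Otsuki. No bound on volume or curvature is assumed. It follows that, apart from great spheres and coverings of Clifford hypersurfaces, every $M$ satisfies $\lambda_1\le-2n-c(n)\Vol(M)^{-2}$. The exponent $2$ is optimal.
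\end{abstract}

\section*{1. Introduction}

Let $x:M^n\to\Sp^{n+1}$ be a minimal immersion into the unit sphere. Throughout, $M$ is closed, connected and two-sided. Write $h$ for the second fundamental form and $S=|h|^2$. By the work of Simons \cite{S}, Lawson \cite{L} and Chern--do Carmo--Kobayashi \cite{CDK}, the condition $S\le n$ forces $M$ to be a great sphere or to cover a Clifford hypersurface $\Sp^k(\sqrt{k/n})\times\Sp^{n-k}(\sqrt{(n-k)/n})$. Peng and Terng \cite{PT1,PT2} found a second gap above $S=n$, and Ding and Xin \cite{DX} established it in all dimensions without assuming that $S$ is constant.

The first gap has a spectral form, which governs the stability of the cone over $M$. It concerns the first eigenvalue of the stability operator,
$$\lambda_1=\inf_{\varphi\not\equiv0}\frac{\int_M\big(|\nabla\varphi|^2-(S+n)\varphi^2\big)}{\int_M\varphi^2}.$$
A great sphere has $\lambda_1=-n$. The inequality below is due to Simons \cite{S}, and the equality case to Wu \cite{W} and Perdomo \cite{P}.

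\st{Theorem A.} \emph{If $M$ is not totally geodesic, then $\lambda_1\le-2n$. Equality holds if and only if $M$ covers a Clifford hypersurface.}

\st{Second Gap Problem.} \emph{Is there a further gap below $-2n$? If not, which minimal hypersurfaces have $\lambda_1$ close to $-2n$?}
\medskip

Chodosh \cite[\S14]{Ch} asked about such a gap for area-minimizing cones in $\R^8$. Recently Cui and Wang \cite{CW}, and independently Dimler \cite{Di}, answered the question for embedded hypersurfaces.

\st{Theorem B.} \emph{For each $n\ge2$ there is $\delta_n>0$ such that every embedded $M$, other than a great sphere or a Clifford hypersurface, satisfies $\lambda_1\le-2n-\delta_n$.}
\medskip

Dimler also reports an explicit value of $\delta_n$, and an announcement by Halavati, Lihn and Spolaor of a computer-assisted classification of area-minimizing hypercones in $\R^8$. All of this concerns embedded hypersurfaces. Using the rotational examples of Otsuki \cite{O}, recalled in Section 2, Cui and Wang \cite[Proposition 1.4]{CW} showed that Theorem B fails for immersions.

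\st{Theorem C.} \emph{For each $n\ge2$ there is a sequence of Otsuki hypersurfaces with $\lambda_1<-2n$ and $\lambda_1\to-2n$.}
\medskip

This leaves open whether there are other exceptions, and how fast $-2n$ can be approached. We answer both questions for $n\ge3$.

\st{Main Theorem.} \emph{For each $n\ge3$ there are positive constants $\delta(n)$, $c(n)$ and $C(n)$ with the following properties. Let $M^n$ be a closed, connected, two-sided minimal hypersurface immersed in $\Sp^{n+1}$.}

(i) \emph{If $\lambda_1\ge-2n-\delta(n)$, then $M$ is a great sphere, a covering of a Clifford hypersurface, or an Otsuki hypersurface.}

(ii) \emph{If $M$ is neither a great sphere nor a covering of a Clifford hypersurface, then}
$$\lambda_1\le-2n-\frac{c(n)}{\Vol(M)^2}.$$

(iii) \emph{There are Otsuki hypersurfaces of arbitrarily large volume with $\lambda_1\ge-2n-C(n)\Vol(M)^{-2}$.}
\medskip

Thus the gap of Theorem B holds for every immersed $M$ that is not diffeomorphic to $\Sp^1\times\Sp^{n-1}$. The Otsuki hypersurfaces that occur in (i) are not embedded, so (i) contains Theorem B for $n\ge3$. The constant $\delta(n)$ given by our proof is not explicit.

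The stability constant of the cone over $M$ is $\lambda_1+(n+1)^2/4$. For the quadratic cones in $\R^8$ it equals $1/4$. We therefore obtain an immersed version of the gap asked for by Chodosh.

\st{Corollary.} \emph{If the cone in $\R^8$ over an immersed $M^6$ has stability constant at least $\frac14-\delta(6)$, then it is a hyperplane, a covering of a quadratic cone, or the cone over an Otsuki hypersurface.}
\medskip

In \cite{CW}, embeddedness supplies a uniform Poincar\'e inequality and a volume bound. Both fail for the immersions in Theorem C. Moreover, the curvature estimates for stable hypersurfaces that hold for $n\le6$ (see \cite{HLW} and its references) fail for $n\ge7$. Our main task is therefore to prove a regularity criterion that needs no upper bound on volume.

\section*{2. Preliminaries}

From now on $n\ge3$ and $M$ is not totally geodesic. The letters $c$ and $C$ denote positive constants that depend only on $n$. We write $B_s(q)$ for an intrinsic ball and $|U|$ for the volume of a set $U$. Put $\beta=-\lambda_1-2n\ge0$. Then for every Lipschitz function $\varphi$,
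\begin{equation}\label{stab}
\int_M S\varphi^2\le\int_M|\nabla\varphi|^2+(n+\beta)\int_M\varphi^2.
\end{equation}

At a given point choose an orthonormal frame with $h_{ij}=\kappa_i\delta_{ij}$. The Gauss equation gives
\begin{equation}\label{gauss}
K_{ij}=1+\kappa_i\kappa_j\quad(i\ne j),\qquad \mathrm{Ric}\ge(n-1)-\frac{n-1}{n}S.
\end{equation}
The tensor $h_{ijk}$ is totally symmetric. We use Simons' identity \cite{S} and the Kato inequality of Schoen--Simon--Yau \cite{SSY}:
\begin{equation}\label{simons}
\Delta h=(n-S)h,\qquad \tfrac12\Delta S=|\nabla h|^2+(n-S)S,\qquad \big|\nabla|h|\big|^2\le\frac{n}{n+2}|\nabla h|^2.
\end{equation}

Following Peng and Terng \cite{PT1}, consider $T_{ijkl}=h_{ijkl}-h_{ijlk}$. By the Ricci identity, $T$ is the sum of a linear and a cubic expression in $h$. Its only nonzero components have $\{k,l\}=\{i,j\}$, and they equal $\pm(\kappa_i-\kappa_j)(1+\kappa_i\kappa_j)$. Hence $|T|^2=2G$, where, with $f_m=\sum_i\kappa_i^m$,
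\begin{equation}\label{G}
G=\sum_{i,j}(\kappa_i-\kappa_j)^2(1+\kappa_i\kappa_j)^2=2(Sf_4-f_3^2-2S^2+nS)\ge\frac2nS(S-n)^2.
\end{equation}
The last step is the Cauchy--Schwarz inequality for $f_3=\sum_i\kappa_i(\kappa_i^2-S/n)$.

Let $\mathcal C$ be the set of symmetric tensors that, for some $1\le k\le n-1$, have the eigenvalues $\sqrt{(n-k)/k}$ and $-\sqrt{k/(n-k)}$ with multiplicities $k$ and $n-k$. Define
$$\rho=\dist(h,\mathcal C),\qquad e=|\nabla h|^2+\frac{G}{n+S}.$$
Then $|\nabla\rho|\le|\nabla h|$, and $1\le S\le2n$ wherever $\rho\le1/2$. The polynomial $G$ vanishes only at $h=0$ and on $\mathcal C$. We use (\ref{G}) for small and large $S$, and compactness in between. This gives, for every $\varepsilon>0$,
\begin{equation}\label{Se}
S\le2n+2e\ \text{ on }M,\qquad S\le C(n,\varepsilon)\,e\ \text{ on }\{\rho\ge\varepsilon\}.
\end{equation}

In $\R^{n+2}$ the mean curvature vector of $M$ has length $n$. The Michael--Simon inequality \cite{MS}, and the lower volume bound that it implies, therefore read
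\begin{equation}\label{sob}
\|\varphi\|^2_{L^{2n/(n-2)}}\le C\int_M(|\nabla\varphi|^2+\varphi^2),\qquad |B_s(q)|\ge cs^n\quad(0<s\le1).
\end{equation}

We also need Allard's theorem (\cite{A}, \cite[Theorem 24.2]{Si}) in the following form. There is $\varepsilon_A=\varepsilon_A(n)>0$ with this property. Suppose an integral $n$-varifold in a ball of radius $s$ in $\R^{n+2}$ contains the center in its support, has mean curvature at most $\varepsilon_A/s$, and has mass at most $(1+\varepsilon_A)\omega_ns^n$. Then in the concentric ball of radius $\varepsilon_As$ its support is a $C^{1,1/2}$ graph with scale-invariant norm at most $C$. Here $\omega_n$ is the volume of the unit $n$-ball.

Finally we recall the rotational hypersurfaces. Let $m=(n-1)/n$ and $a_0^2=m^{n-1}/n$. For $0<a\le a_0$ define $x_a:\Sp^{n-1}\times\R\to\Sp^{n+1}$ by
$$x_a(\omega,s)=\big(y\,\omega,\ \sqrt{1-y^2}\cos\theta,\ \sqrt{1-y^2}\sin\theta\big),$$
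where $y(s)\in(0,1)$ and $\theta(s)$ solve
\begin{equation}\label{ode}
y''=-y+(n-1)a^2y^{1-2n},\qquad y'^2+y^2+a^2y^{2-2n}=1,\qquad \theta'=\frac{ay^{1-n}}{1-y^2}.
\end{equation}
This is a minimal immersion with metric $ds^2+y^2d\omega^2$ and $S=n(n-1)a^2y^{-2n}$. For $a=a_0$ we have $y^2\equiv m$, and $x_a$ covers a Clifford hypersurface. For $a<a_0$ the function $y$ is periodic and nonconstant. An \emph{Otsuki hypersurface} is a closed hypersurface whose universal cover is congruent to some $x_a$ with $a<a_0$.

Otsuki \cite{O} proved the following (see also \cite{DD}). If $M$ has everywhere two distinct principal curvatures, of multiplicities $1$ and $n-1$, then its universal cover is congruent to some $x_a$.

\section*{3. Proof of Main Theorem}

We shall show that the set where $h$ is far from $\mathcal C$ is empty. Lemmas 2 and 3 imply that $e$ has a definite average near this set. Lemma 4 implies that the rest of $M$ consists of tubes that do not branch. A cutoff along the tubes then contradicts Lemma 1. Lemmas 5 and 6 treat the hypersurfaces on which $\rho$ is small everywhere.

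The first lemma is a localized form of estimates in \cite[Lemmas 2.1 and 2.2]{CW}.

\st{Lemma 1.} \emph{For every Lipschitz function $\eta$,}
$$\int_M\eta^2e\le C\int_M S\,(|\nabla\eta|^2+\beta\eta^2).$$

\noindent\textbf{Proof.} Take $\varphi=\eta|h|$ in (\ref{stab}), integrate the cross term by parts, and use (\ref{simons}). This gives
$$\frac2{n+2}\int_M\eta^2|\nabla h|^2\le\int_M\eta^2\big(|\nabla h|^2-|\nabla|h||^2\big)\le\int_MS\,(|\nabla\eta|^2+\beta\eta^2).$$
The tensor $\hat T=T/(n+S)$ satisfies $|\hat T|\le C|h|$ and $|\nabla\hat T|\le C|\nabla h|$. It is skew in its last two indices, so
$$\int_M\frac{\eta^2G}{n+S}=\int_M\eta^2\sum\hat T_{ijkl}h_{ijkl}=-\int_M\sum h_{ijk}(\eta^2\hat T_{ijkl})_l\le C\int_M\big(\eta^2|\nabla h|^2+S|\nabla\eta|^2\big).$$
The two estimates prove the lemma. \hfill$\Box$
\medskip

The next lemma says that a ball cannot consist of two large parts joined by a link of small capacity. It is related to the connectedness results of Bombieri--Giusti \cite{BG} and Cao--Shen--Zhu \cite{CSZ}. We combine Bochner's formula with stability, as Schoen and Yau did in \cite{SY}. We then alternate smoothing and truncation, as in \cite{MBO}, inside a De Giorgi iteration. Bellettini \cite{B} used De Giorgi iteration on stable immersed hypersurfaces for other purposes. The constants $C_r$ below depend only on $n$ and $r$.

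\st{Lemma 2.} \emph{Assume $\beta\le1$ and let $0<r\le1$. There is $\varepsilon_0(n,r)>0$ with the following property. Suppose $f\in H^1(B_{r/2}(q))$ satisfies $0\le f\le1$ and}
$$\mathcal E:=\int_{B_{r/2}(q)}|\nabla f|^2+\big|\{0<f<1\}\big|\le\varepsilon_0.$$
\emph{Then one of the sets $\{f\ne0\}$, $\{f\ne1\}$ meets $B_{r/4}(q)$ in volume at most $20\mathcal E$.}

\medskip\noindent\textbf{Proof.} For smooth $u$, Bochner's formula reads
$$\operatorname{div}(\nabla^2u\,\nabla u-\Delta u\,\nabla u)=|\nabla^2u|^2-(\Delta u)^2+\mathrm{Ric}(\nabla u,\nabla u).$$
Multiply by $\eta^2$, where $\eta\ge0$ is a Lipschitz cutoff, and integrate. Use (\ref{gauss}), and then (\ref{stab}) with $\varphi=\eta|\nabla u|$. We obtain
\begin{align*}
\int\eta^2|\nabla^2u|^2\le{}&\int\eta^2(\Delta u)^2+2\int\eta|\nabla\eta||\nabla u|\,(|\nabla^2u|+|\Delta u|)\\
&+\frac{n-1}n\int\Big[(\eta|\nabla^2u|+|\nabla\eta||\nabla u|)^2+(n+1)\eta^2|\nabla u|^2\Big].
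\end{align*}
Since $(n-1)/n<1$, the Hessian terms on the right can be absorbed. By (\ref{sob}),
\begin{equation}\label{cz}
\big\|\eta|\nabla u|\big\|^2_{L^{2n/(n-2)}}\le C\int\Big[\eta^2(\Delta u)^2+(\eta^2+|\nabla\eta|^2)|\nabla u|^2\Big].
\end{equation}
By approximation this holds whenever $u$ is of class $H^2$ near the support of $\eta$.

Let $D_j$ be the ball about $q$ of radius $(1+2^{-j})r/4$. Starting from $f_0=f$, we construct $f_j\in H^1(D_j)$ with values in $[0,1]$, and we set
$$\mathcal E_j=\int_{D_j}|\nabla f_j|^2+\big|\{0<f_j<1\}\big|.$$
Given $f_j$, let $u$ minimize $\int_{D_j}(|\nabla u|^2+(u-f_j)^2)$ over $H^1(D_j)$. Then $u\in H^2_{loc}(D_j)$, and
$$\Delta u=u-f_j,\qquad \int_{D_j}\big(|\nabla u|^2+(u-f_j)^2\big)\le\mathcal E_j.$$
On $D_{j+1}$ put $f_{j+1}=\min\{1,\max\{0,3u-1\}\}$. Its transition set is $U=D_{j+1}\cap\{1/3<u<2/3\}$.

Choose $0\le\eta\le1$ with compact support in $D_j$, equal to $1$ on $D_{j+1}$, and with $|\nabla\eta|\le C_r2^j$. The function $w=\max\{0,\frac14-|u-\frac12|\}$ is at least $1/12$ on $U$. It vanishes outside $\{0<f_j<1\}\cup\{|u-f_j|>1/4\}$, a set of volume at most $17\mathcal E_j$. Applying (\ref{sob}) to $\eta w$ and (\ref{cz}) to $u$, we get
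$$|U|^{(n-2)/n}\le C_r4^j\mathcal E_j,\qquad \|\nabla u\|^2_{L^{2n/(n-2)}(D_{j+1})}\le C_r4^j\mathcal E_j.$$
H\"older's inequality now gives
$$\mathcal E_{j+1}=9\int_U|\nabla u|^2+|U|\le C_r(4^j\mathcal E_j)^{n/(n-2)}.$$
If $C_r\varepsilon_0^{2/(n-2)}\le2^{-n}$, it follows by induction that $\mathcal E_j\le2^{-nj}\mathcal E$.

The set $\{f_{j+1}\ne f_j\}$ lies in $\{0<f_j<1\}\cup\{|u-f_j|>1/3\}$, so its volume is at most $10\mathcal E_j$. Hence the sequence $f_j$ is eventually constant at almost every point of $B_{r/4}(q)$. Its limit $f_\infty$ equals $f$ outside a set of volume at most $20\mathcal E$. Since $\mathcal E_j\to0$, the limit takes only the values $0$ and $1$ and has zero weak gradient. The ball is connected, so $f_\infty\equiv0$ or $f_\infty\equiv1$. \hfill$\Box$
\medskip

We next measure $e$ along the geodesics that leave a point. The invariance of the Liouville measure controls such averages without any volume bound. This device is familiar from Colding's work \cite{Co}. Let $dv$ be the uniform probability measure on the unit sphere $\Sigma_q\subset T_qM$, and write $\gamma_v(s)=\exp_q(sv)$.

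\st{Lemma 3.} \emph{There are $r\in(0,1/2]$, $\alpha>0$ and $\Lambda\ge1/r$, depending only on $n$, with the following property. If $\beta\le1$ and}
$$A(q):=\int_{\Sigma_q}\int_0^re(\gamma_v(s))\,ds\,dv\le\alpha,$$
\emph{then $|\nabla h|\le\Lambda$ on $B_{1/\Lambda}(q)$.}

\medskip\noindent\textbf{Proof.} We first take $r$ small in terms of $n$, and then $\alpha$ small in terms of $n$ and $r$. Write $A=A(q)$, and set
$$Y(v)=\int_0^rS(\gamma_v(s))\,ds,\qquad K=\{sv:\ 0\le s\le r,\ v\in\Sigma_q,\ Y(v)\le4nr\}.$$
Suppose $Y(v)\le4nr$. Along $\gamma_v|_{[0,r]}$ the norm of the curvature tensor has integral at most $Cr$. By the Jacobi equation, $d\exp_q$ differs from parallel transport along $\gamma_v$ by at most $Cr^2$. A parallel unit field along $\gamma_v$ varies in $\R^{n+2}$ by at most $\int_0^r(1+|h|)\,ds\le Cr$. Hence the map $F=x\circ\exp_q-x(q)$ satisfies
\begin{equation}\label{flat}
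|dF_w-\mathrm{Id}|\le Cr,\qquad |F(w)-w|\le Cr|w|\qquad(w\in K).
\end{equation}
In particular, for $p=\exp_qw$ with $w\in K$,
\begin{equation}\label{chord}
\dist(q,p)\le|w|\le(1+Cr)|x(p)-x(q)|\le(1+Cr)\dist(q,p).
\end{equation}

Let $\psi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. Put $\chi(v)=\psi(Y(v)/nr)$. Where $Y\le4nr$, the Jacobi field bound gives
$$|\nabla Y|^2\le C\Big(\int_0^r|h||\nabla h|\,ds\Big)^2\le CY\int_0^re\,ds.$$
Also $Y\le2nr+2\int_0^re\,ds$ by (\ref{Se}). Therefore
\begin{equation}\label{chi}
\int_{\Sigma_q}|\nabla\chi|^2\,dv+\int_{\{\chi<1\}}dv\le C_rA.
\end{equation}

Extend $\chi$ to be homogeneous of degree zero. For $p\in B_{r/2}(q)\setminus\{q\}$ define
$$f(p)=\max\{\chi(w):\ w\in K,\ \exp_qw=p\},$$
with $f(p)=0$ if there is no such $w$. By (\ref{flat}) and (\ref{chord}), these preimages are regular points of $\exp_q$ with $0<|w|<r$. They are finite in number, because $K$ is compact. Near $p$, the function $f$ is thus the maximum of $0$ and finitely many functions $\chi\circ\exp_q^{-1}$, and so it is locally Lipschitz. Since $n\ge3$, the area formula and (\ref{chi}) give
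$$\int_{B_{r/2}(q)}|\nabla f|^2+\big|\{0<f<1\}\big|\le C_rA.$$
A point has zero capacity, so $f\in H^1(B_{r/2}(q))$.

We claim that $\Gamma=\{f=1\}\cap B_{r/4}(q)$ is not small. Let $\mathrm{pr}$ be the orthogonal projection of $\R^{n+2}$ onto $T_qM$, and put
$$\Phi(w)=w+\chi(w)\big(\mathrm{pr}\,F(w)-w\big),\qquad \Phi(0)=0.$$
By (\ref{flat}), $|\Phi(w)-w|\le|w|/2$. By degree theory, $\Phi(\{|w|<r/4\})$ contains $\{|w|<r/8\}$. The differential of $\Phi$ is a bounded matrix plus the rank one matrix $(\mathrm{pr}\,F-w)\otimes d\chi$. Hence $|\det d\Phi|\le C(1+|w||\nabla\chi|)$, and by (\ref{chi}) the image of $\{\chi<1,\ |w|<r/4\}$ has volume at most $C_rA$. On $\{\chi=1\}$, the map $\Phi$ is $\exp_q$ followed by a $1$-Lipschitz map. Therefore
$$|\Gamma|\ge\omega_n(r/8)^n-C_rA.$$
For small $\alpha$ this excludes the first alternative of Lemma 2. We conclude that
\begin{equation}\label{full}
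|B_{r/4}(q)\setminus\Gamma|\le C_rA.
\end{equation}

By (\ref{full}) and the volume bound in (\ref{sob}), every $p$ with $\dist(q,p)=r/5$ lies within distance $C_rA^{1/n}$ of $\Gamma$. Then (\ref{chord}) gives $|x(p)-x(q)|>r/6$. So the integral varifold defined by $x|_{B_{r/5}(q)}$ has no boundary in the Euclidean ball of radius $r/6$ about $x(q)$. In that ball its mean curvature has length $n$. By (\ref{flat}), (\ref{chord}) and (\ref{full}), its mass there is at most
$$(1+Cr)\,\omega_n(r/6)^n+C_rA.$$
Thus Allard's theorem applies. The resulting graph is locally the image of $x$, so it is a minimal hypersurface of $\Sp^{n+1}$. Schauder estimates bound $|\nabla h|$ on a smaller ball. \hfill$\Box$

\st{Lemma 4.} \emph{For each $\tau>0$ there is an integer $R=R(n,\tau)\ge120$ such that the following hold whenever $\rho\le1/R$ on $B_R(q)$.}

(a) \emph{$|\nabla h|(q)\le\tau$.}

(b) \emph{If $q$ is the midpoint of a minimizing geodesic $\gamma$ of length $200$, then every point of $B_{20}(q)$ lies within distance $4$ of $\gamma$.}

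\medskip\noindent\textbf{Proof.} Suppose there are counterexamples $(M_j,q_j)$ with $R_j\to\infty$. Their second fundamental forms are uniformly bounded on $B_{R_j}(q_j)$. A subsequence therefore converges smoothly, as pointed immersions, to a complete connected minimal hypersurface $(M_\infty,q_\infty)$ with $\rho\equiv0$. There $S\equiv n$, so $\nabla h=0$ by (\ref{simons}). Hence (a) holds for large $j$, and (b) must fail.

By \cite{CDK,L}, $M_\infty$ covers a Clifford hypersurface. It also contains a minimizing geodesic of length $200$ with midpoint $q_\infty$. For $2\le k\le n-2$ the Clifford hypersurface is simply connected and has diameter $\pi$. So $M_\infty=\Sp^{n-1}(\sqrt m)\times N$, where $N$ is a line or a circle. The spherical component of the geodesic has length at most $\pi$, so its component in $N$ has speed at least $1/2$. The geodesic therefore meets every spherical slice within distance $50$ of $q_\infty$. Each slice has diameter less than $\pi<4$. Thus (b) holds for large $j$, a contradiction. \hfill$\Box$

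\st{Lemma 5.} \emph{There is $\tau=\tau(n)>0$ such that if $\rho\le\tau$ and $|\nabla h|\le\tau$ on $M$, then $M$ covers a Clifford hypersurface or is an Otsuki hypersurface.}

\medskip\noindent\textbf{Proof.} For small $\tau$, the tensor $h$ has $k$ positive and $k'=n-k$ negative eigenvalues, all bounded away from zero, and $k$ is constant. In this proof $i,j$ label positive directions, $a,b$ label negative directions, and $p,q,s$ label all directions. Let $\Pi$ be the projection onto the sum of the positive eigenspaces. Define the smooth quantities
$$P=\operatorname{tr}(h\Pi),\qquad D=\frac{nP}{kk'},\qquad E=h-\frac Pk\,\Pi+\frac P{k'}\,(\mathrm{Id}-\Pi).$$
The eigenvalues of $E$ satisfy $\sum_iE_i=\sum_aE_a=0$ and $\kappa_i-\kappa_a=D+E_i-E_a$. Moreover $|E|^2=S-DP$.

We have $\Pi_{ij,s}=\Pi_{ab,s}=0$ and $\Pi_{ia,s}=h_{ias}/(\kappa_i-\kappa_a)$. Hence $P_s=\sum_ih_{iis}$, and
$$E_{ij,s}=h_{ijs}-\frac{P_s}k\delta_{ij},\qquad E_{ab,s}=h_{abs}+\frac{P_s}{k'}\delta_{ab},\qquad E_{ia,s}=\frac{E_i-E_a}{\kappa_i-\kappa_a}h_{ias}.$$
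Define $X\ge0$ by $X^2=\sum E_{ij,s}^2+\sum E_{ab,s}^2$. Then
\begin{equation}\label{gradE}
|\nabla h|^2=X^2+\frac n{kk'}|\nabla P|^2+2\sum h_{ias}^2,\qquad |\nabla E|^2\le X^2+C\tau^2|E|^2.
\end{equation}
By (\ref{simons}), $\Delta P=(n-S)P+2\sum h_{ias}^2/(\kappa_i-\kappa_a)$. Combining these formulas, we find
\begin{equation}\label{lapE}
\tfrac12\Delta|E|^2=(n-S)|E|^2+X^2+2\sum_{i,a,s}\frac{E_i-E_a}{\kappa_i-\kappa_a}\,h_{ias}^2.
\end{equation}

We estimate the last sum. The symmetry of $\nabla h$ gives
$$\sum_sh_{ias}^2=\sum_jh_{ija}^2+\sum_bh_{abi}^2=\frac{P_a^2}{k^2}+\frac{P_i^2}{k'^2}+O(\tau X).$$
So the last sum in (\ref{lapE}) equals
$$\frac1D\Big(\frac1{k'}\sum_iE_iP_i^2-\frac1k\sum_aE_aP_a^2\Big)+O(\tau X|E|+\tau^2|E|^2).$$
If $k=1$, then $E_i=0$. If $k\ge2$, then for $j\ne i$ the identity $h_{jji}=h_{ijj}$ gives
\begin{equation}\label{cod}
P_i=k(E_{ij,j}-E_{jj,i})=O(X).
\end{equation}
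In both cases $\sum_iE_iP_i^2=O(\tau X|E|)$. The same holds in the negative directions. Since $|n-S|\le C\tau$, integrating (\ref{lapE}) yields
\begin{equation}\label{X}
\int_MX^2\le C\tau\int_M|E|^2.
\end{equation}

On the other hand, the Ricci identity and integration by parts give
$$\frac12\int_M\sum_{p\ne q}K_{pq}(E_p-E_q)^2=\int_M\Big(|\operatorname{div}E|^2-\sum E_{pq,s}E_{ps,q}\Big)\le C\int_M|\nabla E|^2.$$
Here $K_{ij}\ge1$, $K_{ab}\ge1$ and $|K_{ia}|\le C\tau$. Both blocks of $E$ are trace-free, so the left side is at least $(1-C\tau)\int_M|E|^2$. By (\ref{gradE}) and (\ref{X}), the right side is at most $C\tau\int_M|E|^2$. For small $\tau$ we conclude that $E\equiv0$.

If $k,k'\ge2$, then (\ref{cod}) and its analogue in the negative directions show that $P$ is constant. Hence $\nabla h=0$, and $M$ is a Clifford hypersurface. Otherwise Otsuki's theorem applies. \hfill$\Box$
\medskip

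For the immersion $x_a$ put $\sigma=\log(a_0^2/a^2)$. Let $\Theta(\sigma)$ be the increase of $\theta$ over one period of $y$. We write $u\asymp v$ when $cv\le u\le Cv$.

\st{Lemma 6.} \emph{There is $\sigma_0(n)>0$ such that on $(0,\sigma_0]$ the function $\Theta$ is continuous and}
\begin{equation}\label{twist}
\sqrt2\,\pi-\Theta(\sigma)\asymp\sigma.
\end{equation}
\emph{The Otsuki hypersurfaces with such a parameter $\sigma$ correspond to the pairs of positive integers $\ell,\ell'$ with $\ell\,\Theta(\sigma)=2\pi\ell'$. They satisfy $\Vol(M)\asymp\ell$ and $\beta\asymp\sigma$.}

\medskip\noindent\textbf{Proof.} Put $y=\tanh t$, and define $V(t)$ by $y^{2n-2}(1-y^2)=a_0^2\exp(-V)$. By (\ref{ode}),
$$y'^2=a^2y^{2-2n}\big(\exp(\sigma-V)-1\big),\qquad \Theta=2\int_{\{V<\sigma\}}\frac{dt}{\sqrt{\exp(\sigma-V)-1}}.$$
We have $V'=2ny-(2n-2)/y$. So $V$ has a single critical point $t_0$, where $y^2=m$ and $V=0$. Its derivatives $V_j=V^{(j)}(t_0)$ satisfy
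$$V_2=4,\qquad V_3^2=16(m+m^{-1}+2),\qquad V_4=12(m+m^{-1})-8.$$
Introduce a coordinate $z$ with $V=z^2$. Inverting the Taylor series gives
$$t=t_0+\frac1{\sqrt2}\big(z+b_2z^2+b_3z^3+\cdots\big),\qquad b_3=\frac{5V_3^2}{2304}-\frac{V_4}{192}.$$
Substitute $z=\sqrt\sigma\sin\xi$ and write $u=\sigma\cos^2\xi$. Then
\begin{align*}
\Theta&=2\int_{-\pi/2}^{\pi/2}\frac{dt}{dz}\sqrt{\frac u{\exp u-1}}\;d\xi
=\sqrt2\,\pi\Big[1+\Big(\frac32b_3-\frac18\Big)\sigma+O(\sigma^2)\Big]\\
&=\sqrt2\,\pi\Big[1-\frac{m+m^{-1}-1}{24}\,\sigma+O(\sigma^2)\Big].
\end{align*}
This proves continuity and (\ref{twist}). It also shows that $ds\asymp d\theta\asymp d\xi$ and $y'^2\asymp\sigma\cos^2\xi$.

A deck transformation of $\Sp^{n-1}\times\R$ is an isometry that preserves $x_a$. It therefore preserves $\omega$, $y$, and $\theta$ modulo $2\pi$. Since $\theta'>0$, it is a translation in $s$ by a whole number of periods of $y$. Translation by $\ell$ periods preserves $x_a$ exactly when $\ell\,\Theta\in2\pi\mathbb Z$. The quotient then has volume $\asymp\ell$.

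Finally, for $g=y^{-n}$, equation (\ref{ode}) gives
$$(\Delta+S-n)g=2n\,(y'/y)^2g.$$
Using $g$ as a test function in (\ref{stab}), we get $\beta\ge c\sigma$. Multiplying the identity by a positive first eigenfunction and integrating, we get $\beta\le2n\max(y'/y)^2\le C\sigma$. \hfill$\Box$

\st{Proof of Main Theorem.} (i) We may assume $\beta\le1$. Take $r,\alpha,\Lambda$ from Lemma 3, $\tau$ from Lemma 5, and $R=R(n,\tau)$ from Lemma 4. Fix $\varepsilon=\varepsilon(n)\le\min\{\tau,1/R\}$. On $x_a$ the ratio $\max S/\min S$ is strictly increasing in $\sigma$. So we may also take $\varepsilon$ so small that $\rho<\varepsilon$ on $x_a$ implies $\sigma\le\sigma_0$. Set
$$Z=\{\rho\ge\varepsilon\}.$$
If $Z$ is empty, the conclusion follows from Lemmas 4(a) and 5. We assume that $Z$ is not empty and prove a positive lower bound for $\beta$.

Let $d=\dist(\cdot,Z)$ and
$$I=\int_{\{d\le R+100\}}S.$$
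Outside $Z$ we have $1\le S\le2n$, and so $\mathrm{Ric}\ge-(n-1)$ by (\ref{gauss}). In particular $I>0$ if $Z\ne M$. If $Z=M$, then $I>0$ because $M$ is not totally geodesic.

\medskip\emph{Step 1. We show that}
\begin{equation}\label{step1}
I\le C\int_{\{d\le1\}}e.
\end{equation}
Put $r_1=\varepsilon/(4\Lambda)\le r$ and $U=\{0<d<r_1\}$. We claim that $A(q)\ge c$ for every $q\in U$. This is clear if $A(q)>\alpha$. Otherwise $|\nabla\rho|\le\Lambda$ on $B_{1/\Lambda}(q)$ by Lemma 3. Then $3\varepsilon/4\le\rho(q)<\varepsilon$, and so $\varepsilon/2\le\rho\le2\varepsilon$ on $B_{r_1}(q)$. By (\ref{Se}), $e\ge cS\ge c$ on this ball. This proves the claim.

The geodesic flow preserves the Liouville measure, and geodesics of length $r$ that start in $U$ stay in $\{d\le1\}$. Hence
$$c\,|U|\le\int_UA(q)\,dq\le r\int_{\{d\le1\}}e.$$

A shortest geodesic from a point to $Z$ meets $Z$ only at its end. Laplacian comparison therefore gives $\Delta d\le C_1:=(n-1)\coth(r_1/2)$ on $\{d>r_1/2\}$, in the sense of distributions. Let $\zeta$ equal $0$ on $[0,r_1/2]$, equal $1$ on $[r_1,\infty)$, and be linear in between. Testing with $\zeta(d)\exp(-2C_1d)$ gives
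$$C_1\int_M\zeta(d)\exp(-2C_1d)\le\int_M\zeta'(d)\le\frac2{r_1}|U|.$$
Thus $|\{0<d\le R+100\}|\le C|U|$. On $Z$ itself, $S\le Ce$ by (\ref{Se}). This proves (\ref{step1}).

\medskip\emph{Step 2. We show that for every integer $L\ge1$,}
\begin{equation}\label{step2}
\int_{\{d\le R+100+L\}}S\le CLI.
\end{equation}
For an integer $t\ge R$, consider all unit speed geodesics $\gamma:[0,t+100]\to M$ with $d(\gamma(s))=s$. Let $Q_t$ be the set of the points $\gamma(t)$. Call a set \emph{separated} if its pairwise distances exceed $8$. Let $N_t$ be the largest cardinality of a separated subset of $Q_t$.

Let $p=\gamma(t)$ and $p'$ be points of $Q_t$ with $\dist(p,p')<20$. The ball $B_R(p)$ does not meet $Z$. By Lemma 4(b), $p'$ lies within distance $4$ of some $\gamma(s)$. Comparing the values of $d$ gives $|s-t|\le4$. Hence $\dist(p,p')\le8$.

It follows that the points of a separated subset of $Q_{t+1}$ are in fact at least $20$ apart. Moving each of them one unit back along its geodesic gives a separated subset of $Q_t$. Therefore
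$$N_{t+1}\le N_t\le\dots\le N_R.$$
The unit balls about the points of a separated subset of $Q_R$ are disjoint and lie in $\{0<d\le R+1\}$. So $N_R\le CI$ by (\ref{sob}).

The set $\{t+100\le d\le t+101\}$ is covered by $N_t$ balls of radius $110$ with centers in $Q_t$. These balls do not meet $Z$, so each has volume at most $C$ by Bishop's inequality. Summing over $t=R,\dots,R+L-1$ proves (\ref{step2}).

\medskip\emph{Step 3.} Let $\eta$ equal $1$ on $\{d\le1\}$, equal $0$ on $\{d\ge L+1\}$, and be linear in $d$ in between. By (\ref{step1}), Lemma 1 and (\ref{step2}),
$$I\le C\int_M\eta^2e\le C(L^{-2}+\beta)\int_{\{d\le L+1\}}S\le C_2\Big(\frac1L+\beta L\Big)I,$$
where $C_2$ depends only on $n$. Fix an integer $L\ge2C_2$. Since $I>0$, we obtain $\beta\ge1/(2C_2L)$. Set
$$\delta(n)=\min\Big\{1,\frac1{4C_2L}\Big\}.$$
Then $\beta\le\delta(n)$ forces $Z$ to be empty. This proves (i).

\medskip(ii) If $\beta>\delta(n)$, the assertion follows from $\Vol(M)\ge c$. Otherwise the proof of (i) shows that $M$ is an Otsuki hypersurface with $\sigma\le\sigma_0$. Let $\ell,\ell'$ be as in Lemma 6. By (\ref{twist}), $\ell'/\ell<1/\sqrt2$, and
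\begin{equation}\label{pell}
\beta\asymp\frac1{\sqrt2}-\frac{\ell'}{\ell}=\frac{\ell^2-2\ell'^2}{2\ell^2\,(1/\sqrt2+\ell'/\ell)}\asymp\frac{\ell^2-2\ell'^2}{\Vol(M)^2}.
\end{equation}
The numerator is a positive integer, which proves (ii).

We may assume that $\sigma_0$ is so small that $\Theta>\pi$. Then $1/2<\ell'/\ell<1$, so $\ell'\ge2$. The profile curve thus winds more than once, and $M$ is not embedded, as stated in the Introduction.

\medskip(iii) Pell's equation $\ell^2-2\ell'^2=1$ has infinitely many solutions in positive integers. Along them, $\ell'/\ell$ increases to $1/\sqrt2$. By Lemma 6 and the intermediate value theorem, each large solution satisfies $\Theta(\sigma)=2\pi\ell'/\ell$ for some $\sigma\in(0,\sigma_0]$. The corresponding Otsuki hypersurface has $\Vol(M)\asymp\ell$, and $\beta\asymp\Vol(M)^{-2}$ by (\ref{pell}). The Main Theorem is proved. \hfill$\Box$
\medskip

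Our argument leaves two questions unanswered.

\st{Open Problem A.} \emph{Can one take $\delta(6)=1/4$? Equivalently, is every stable minimal hypercone in $\R^8$ with a closed, connected, two-sided immersed link flat, quadratic or rotational?}

\st{Open Problem B.} \emph{For which $n$ does part} (i) \emph{extend to complete noncompact minimal hypersurfaces, with $\lambda_1$ the bottom of the spectrum and the immersions $x_a$ as the rotational examples?}

\end{document}
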